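\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\past}{\mathord{\downarrow}}

\title[Distributed Control and Weakly Chordal Graphs]{Distributed Control and Weakly Chordal Graphs: A Classification of Architectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The control problem for asynchronous automata asks for controllers, one for each process, which enforce an objective when every process knows its causal past. It is known to be decidable for series-parallel and for tree-like architectures, and Gimbert (2022) proved it undecidable for six processes.

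We determine all architectures for which the problem is decidable. If the dependence graph of the architecture is weakly chordal (neither it nor its complement has an induced cycle of length at least five), then control is decidable for every monadic second order objective. Otherwise it is undecidable, already for termination. In particular, it is undecidable for a ring of five processes, and five is optimal.

The undecidability proof adapts the method by which Chalopin and Chepoi disproved a conjecture of Thiagarajan: a computation is written on the vertices of a hyperbolic event domain and is read through events attached to these vertices as hairs. The decidability proof eliminates the vertices of a weakly chordal graph one at a time.
\end{abstract}

\maketitle

\section{Introduction}

Zielonka's asynchronous automata~\cite{Zi} can be viewed as finite 1-safe Petri nets decomposed into sequential processes. Each action synchronizes a set of processes, its domain, and the family of admissible domains is the \emph{architecture}. In the \emph{control problem}, some actions may be refused by the processes taking part in them, and one asks whether the processes can do so in such a way that all executions satisfy a given objective. The processes have \emph{causal memory}: when they synchronize, they share everything they know. A controller is therefore a labeling of the events of the unfolding of the net.

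For synchronous systems with fixed communication channels, distributed synthesis is undecidable~\cite{PR}, and Finkbeiner and Schewe~\cite{FS} characterized the decidable architectures. For asynchronous systems with causal memory, several decidable classes have been found since 2004, and an undecidable architecture was found in~\cite{Gi22}. In this paper we give the complete classification. The decidable architectures are those whose dependence graphs are weakly chordal, a class of perfect graphs introduced by Hayward~\cite{Ha}.

\section{On the Control Problem with Causal Memory}

We first describe informally two questions, the earlier work on them, and the ideas behind the answers.

\subsection{The Decidable Architectures}

The \emph{dependence graph} of an architecture has the domains as vertices, two of them being adjacent when they intersect. Gastin, Lerman, and Zeitoun~\cite{GLZ} proved decidability, in an action-based variant of the model, when this graph is a cograph. Genest, Gimbert, Muscholl, and Walukiewicz~\cite{GGMW} treated processes communicating along the edges of a tree, with reachability objectives, and Muscholl and Walukiewicz~\cite{MW} extended this to local $\omega$-regular objectives. Lehaut, Muscholl, and Piterman~\cite{LMP} treated tree-like architectures, whose dependence graphs are chordal. Madhusudan, Thiagarajan, and Yang~\cite{MTY} restricted the behavior of the system instead of its architecture. Gimbert~\cite{Gi17} unified several of these results for the termination objective.

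\begin{question}\label{q1}
For which architectures is the control problem decidable?
\end{question}

Theorem~\ref{main} answers this question. Cographs and chordal graphs are weakly chordal, so both families are covered. From~\cite{GGMW,MW} we take the idea of replacing a local strategy by the set of its possible outcomes, announced in advance. We show that this idea applies to an arbitrary vertex of the dependence graph, and that it can be used to add edges as well as to remove them.

\subsection{The Number of Processes}

Termination control is decidable for four processes~\cite{Gi17} and undecidable for six~\cite{Gi22}. In the latter proof, two independent groups of three processes generate the two coordinates of a grid, and the system compares answers given concurrently about neighboring points of this grid.

\begin{question}\label{q2}
Is the control problem decidable for five processes? Is it decidable for a ring of five processes?
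\end{question}

To the best of our knowledge, Questions~\ref{q1} and~\ref{q2} have remained open. We answer Question~\ref{q2} in the negative, using the main idea of Chalopin and Chepoi~\cite{CC}. They showed that no grid of concurrent events is needed to make the monadic second order (MSO) theory of an unfolding undecidable. A hyperbolic event domain can contain arbitrarily large grid minors, running along its spheres. Its \emph{hairing}, which adds one event for each vertex, makes these minors visible to a logic that speaks only about events.

Control is not considered in~\cite{CC}, and the hairing cannot be used for it directly: the hairs are pairwise in conflict, whereas a system can only compare decisions taken in one execution. We attach to each vertex a cycle of hairs in which consecutive hairs are concurrent, so that they can be compared as in~\cite{Gi22}. A hair is then shared by infinitely many vertices. The absence of grids is what allows each hair to be responsible for only five of them (Lemma~\ref{offsets}).

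\section{Graphs, Traces, and Plants}

\subsection{Weakly Chordal Graphs}

For a set $X$ of vertices of a finite graph, $N(X)$ is the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. Two disjoint sets are \emph{complete} to each other if all edges between them are present. A set is \emph{co-connected} if it induces a connected subgraph of the complement. The \emph{co-components} of a set are its maximal co-connected subsets. They are pairwise complete.

A \emph{hole} is an induced cycle of length at least five, and an \emph{antihole} is an induced subgraph whose complement is such a cycle. A graph is \emph{weakly chordal} if it has no hole and no antihole. The following is immediate.

\begin{lemma}\label{holes}
Let $v$ be a vertex of a hole or an antihole $H$. Then the set $N_H(v)$ of its neighbors in $H$ is co-connected and has at least two vertices, and $v$ is the only vertex of $H$ complete to it.
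\end{lemma}

\begin{lemma}[Hayward~\cite{Ha}]\label{hayward}
In a weakly chordal graph, let $X$ and $C$ be disjoint connected sets with no edge between them, and let $T\subseteq N(X)\cap N(C)$ be co-connected. Then some vertex of $X$ is complete to $T$.
\end{lemma}

This is Hayward's theorem on co-connected minimal cutsets, applied to the subgraph induced by $X\cup T\cup C$.

\subsection{Mazurkiewicz Traces}

Let $D$ be a finite graph. A \emph{$D$-alphabet} is a finite alphabet in which every letter has a \emph{type} in $V(D)$. Two letters are \emph{dependent} if their types are equal or adjacent, and \emph{independent} otherwise. A \emph{trace} is an at most countable poset of \emph{events}, each carrying a letter, such that:
\begin{itemize}
\item the \emph{past} $\past e=\{e':e'\le e\}$ of every event is finite;
\item events with dependent letters are comparable;
\item if one event covers another, then their letters are dependent.
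\end{itemize}
Traces are taken up to isomorphism. A finite or infinite word defines a trace, whose order is generated by the pairs of dependent letters in their order of occurrence. Every trace has such a \emph{linearization}. A \emph{prefix} is a downward closed set of events, and the \emph{strict past} of $e$ is $\past e\setminus\{e\}$. A trace is \emph{prime} if it has a greatest event. For $X\subseteq V(D)$, an \emph{$X$-event} is an event whose type is in $X$. MSO sentences about traces use the order and the letters.

\subsection{Plants and their Control}

An \emph{architecture} is a family $\cA$ of nonempty subsets of a finite set of processes, containing all singletons. Its members are the \emph{domains}, and its intersection graph is the dependence graph $D(\cA)$. A \emph{plant} over $\cA$ consists of:
\begin{itemize}
\item a $D(\cA)$-alphabet of \emph{actions}, each \emph{controllable} or \emph{uncontrollable};
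\item for each process $p$, a finite set $L_p$ of states with an initial state;
\item for each action with domain $X$, a partial map from $\prod_{p\in X}L_p$ to itself.
\end{itemize}
A \emph{play} is a trace whose linearizations can be executed from the initial states. The \emph{view} of $p$ in a finite play is the past of the last event involving $p$, and is empty if there is no such event.

A \emph{controller} $\sigma$ assigns to every process $p$ and every view of $p$ a set of allowed actions. A \emph{$\sigma$-play} is a play in which every controllable event $e$ is allowed by each process of its domain, given the view of that process in the strict past of $e$. Every $\sigma$-play is a prefix of a maximal one.

The \emph{control problem} over $\cA$ takes a plant and an MSO sentence, the \emph{objective}. It asks for a controller all of whose maximal plays satisfy the objective. The \emph{termination} objective is given by sets of final states in the sets $L_p$. It requires that the play be finite and leave every process in a final state.

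\subsection{Labeling Games}

A \emph{labeling game} over $D$ consists of a $D$-alphabet $A$, a finite nonempty set $\Lambda$ of labels, and an MSO sentence $\varphi$ about traces over $A\times\Lambda$. A \emph{strategy} is a map $f$ from the prime traces over $A$ to $\Lambda$. For a trace $t$, let $f[t]$ be obtained by giving each event $e$ the label $f(\past e)$. The strategy \emph{wins} if $f[t]\models\varphi$ for all finite and infinite traces $t$.

\begin{lemma}\label{togames}
If the existence of a winning strategy is decidable for labeling games over $D(\cA)$, then the control problem over $\cA$ is decidable.
\end{lemma}

\begin{proof}
Enumerate the finitely many possible values of a controller on empty views. Every other view is prime, so the rest of the controller is a strategy: the label of $e$ lists the actions allowed after $e$ by each process of its domain. The states of the plant are MSO-definable in a play, and hence so is the property of being a maximal $\sigma$-play. Let $\varphi$ say that this property implies the objective.
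\end{proof}

We use three classical results. The \emph{$q$-type} of a word is the set of MSO sentences of quantifier rank at most $q$ which it satisfies. There are finitely many $q$-types.

\begin{theorem}[B\"uchi and Landweber~\cite{BL}]\label{church}
The existence of a winning strategy is decidable for labeling games over the one-vertex graph.
\end{theorem}

\begin{theorem}[\cite{EM,Zi}]\label{zielonka}
Assign nonempty sets of processes to the letters of an alphabet, so that two letters are independent exactly when their sets are disjoint. From an MSO sentence one can compute a deterministic asynchronous automaton with these domains, with total transition maps and a set of accepting global states, which accepts exactly the finite traces satisfying the sentence.
\end{theorem}

\begin{theorem}[Composition theorem~\cite{Sh}]\label{composition}
From an MSO sentence $\varphi$ one can compute $q\ge2$ and an MSO sentence $\varphi^c$ with the following property. A poset obtained by substituting nonempty words for the elements of a poset $I$ satisfies $\varphi$ if and only if $I$, labeled by the $q$-types of these words, satisfies $\varphi^c$.
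\end{theorem}

\section{The Classification of Architectures}

\subsection{The Results}

\begin{theorem}\label{main}
Let $\cA$ be an architecture. If $D(\cA)$ is weakly chordal, then the control problem over $\cA$ is decidable. Otherwise it is undecidable, even for the termination objective and for plants in which every controllable action involves a single process.
\end{theorem}

Theorem~\ref{main} follows from Theorem~\ref{undecidable}, Theorem~\ref{decidable}, and Lemma~\ref{togames}. Its criterion can be tested in polynomial time~\cite{SS}.

\begin{corollary}\label{five}
The control problem is decidable for all architectures with at most four processes and all MSO objectives. Termination control is undecidable for the ring of five processes.
\end{corollary}

\begin{corollary}\label{binary}
Let $\cA$ consist of the vertices and the edges of a graph $F$. The control problem over $\cA$ is decidable if and only if every $2$-connected subgraph of $F$ has at most four vertices.
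\end{corollary}

\subsection{Proof of Corollaries~\ref{five} and~\ref{binary}}

Let $H$ be a hole or an antihole of $D(\cA)$. The neighbors of a singleton are pairwise adjacent, so by Lemma~\ref{holes} every domain in $H$ has at least two processes. Each domain in $H$ is disjoint from two other domains in $H$. This is impossible with four processes. On the other hand, the edges of a ring of five processes form a hole. This proves Corollary~\ref{five}.

In Corollary~\ref{binary}, the domains in $H$ are thus edges of $F$ covering at least five vertices. They form a $2$-connected subgraph. Indeed, a cut vertex would give either a vertex of $H$ with pairwise adjacent neighbors or a clique separating $H$, and holes and antiholes have neither.

Conversely, a $2$-connected graph with at least five vertices has a cycle of length at least four. If a longest cycle has length four, then an ear through a fifth vertex gives a subgraph $K_{2,3}$. The edges of a cycle of length at least five form a hole of $D(\cA)$, and the six edges of $K_{2,3}$ form an antihole. \qed

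\section{Hairings of a Hyperbolic Domain}

\subsection{The Results}

\begin{theorem}\label{undecidable}
If $D(\cA)$ has a hole or an antihole, then termination control over $\cA$ is undecidable, even if every controllable action involves a single process.
\end{theorem}

Fix $n\ge5$ and letters $x_i$, $i\in\ZZ_n$, such that $x_i$ and $x_j$ are independent exactly when $i-j=\pm1$. A finite trace is \emph{reduced} if no event covers an event with the same letter. Let $\Omega$ be the set of reduced traces, and $\Omega_k$ the set of those with $k$ events. Ordered by prefix, $\Omega$ is a hyperbolic event domain. Its graph is the tessellation of the hyperbolic plane with $n$ squares around each vertex, although we shall not need this description.

Let $\max(t)$ be the set of letters of the maximal events of $t$. If $t$ is nonempty, it consists of one letter or of two consecutive letters. For $t\in\Omega$, the trace $tx_i$ is reduced exactly when $x_i\notin\max(t)$, and is then called a \emph{child} of $t$.

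A \emph{coloring system} consists of a finite set $\Gamma$ of colors, subsets of \emph{initial} and of \emph{blank} colors, and a relation $\rho\subseteq\Gamma\times\ZZ_n\times\Gamma$. A coloring $\gamma$ of $\Omega$, or of a ball $\Omega_{\le k}$, is \emph{valid} if the empty trace has an initial color and $(\gamma(t),i,\gamma(tx_i))\in\rho$ whenever $t$ and its child $tx_i$ are colored.

\begin{proposition}\label{coloring}
From a Turing machine one can compute a coloring system such that:
\begin{enumerate}
\item if the machine halts, then some valid coloring of $\Omega$ is blank outside a finite set;
\item if it does not halt, then no valid coloring of a ball uses a blank color.
\end{enumerate}
\end{proposition}

Consider now a labeling game on the letters $x_i$ in which some labels are declared to be \emph{stopping}. Given a strategy $f$, a finite trace is \emph{open} if all its events with a stopping label are maximal. We say that $f$ is \emph{successful} if the open traces have bounded size and $f[t]\models\varphi$ for each open trace $t$.

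\begin{proposition}\label{stopping}
For every $n\ge5$, the existence of a successful strategy is undecidable.
\end{proposition}

\subsection{Proof of Proposition~\ref{coloring}}

We write the rows of a computation along the spheres $\Omega_k$. This follows the construction of grid minors in~\cite{CC} and Robinson's simulation of machines in the hyperbolic plane~\cite{Ro}. For $t\in\Omega_k$, draw an \emph{arc} from $tx_i$ to $tx_{i+(-1)^k}$ whenever both are children of $t$. If $t$ is nonempty, its children form a directed path $P(t)$ with $n-|\max(t)|$ vertices.

\begin{claim}\label{spheres}
For $k\ge1$, the arcs make $\Omega_k$ a directed cycle. The cycle $\Omega_{k+1}$ is the concatenation of the paths $P(v)$, $v\in\Omega_k$, in their cyclic order, consecutive paths sharing one end. The inner vertices of these paths are prime.
\end{claim}

\begin{proof}
The set $\Omega_1$ is a cycle. A child $vx_j$ of $v\in\Omega_k$ has two maximal events exactly when $x_j$ is independent of a letter of $\max(v)$, that is, when it is an end of $P(v)$. The other children are prime, and $v$ is their only parent.

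Put $\epsilon=(-1)^{k-1}$. A trace of $\Omega_{k+1}$ with two maximal events has the form $tx_ix_{i+\epsilon}$. Its two parents $v=tx_i$ and $v'=tx_{i+\epsilon}$ form an arc, and every arc of $\Omega_k$ arises once in this way. The arcs of $\Omega_{k+1}$ change the index by $-\epsilon$, so this trace is the last vertex of $P(v)$ and the first vertex of $P(v')$. The claim follows by induction.
\end{proof}

Define \emph{cells} $\kappa(k,i)\in\Omega_k$, $1\le i\le k$, starting from $\kappa(1,1)=x_0$. Let $\kappa(k+1,i)$ be the first inner vertex of $P(\kappa(k,i))$, and let $\kappa(k+1,k+1)$ be the second inner vertex of $P(\kappa(k,k))$. These exist, because cells are prime and $n\ge5$. By Claim~\ref{spheres}, the cells $\kappa(k,1),\dots,\kappa(k,k)$ occur in this cyclic order on $\Omega_k$. The other vertices of $\Omega_k$ are called \emph{wires}.

We may assume that the machine is deterministic, starts on an empty one-way tape which it never leaves, does not move in its first step, and idles after halting. The usual Wang tiles for the machine have a neutral side color and the following property. There is a unique row of $k$ tiles with neutral outer sides whose bottom spells the first $k$ tape squares after $k-1$ steps, including the head and the state. Its top spells these squares after $k$ steps.

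Give each nonempty trace of $\Omega$ a \emph{mark}. A mark is either blank, or consists of a role (wire, cell, or last cell), a bit called \emph{final}, and a tile. The tile of a wire is just a pair of equal west and east colors. We impose the following rules.
\begin{enumerate}
\item No vertex of $\Omega_1$ is blank. The vertex $x_0$ is a last cell whose bottom is the initial tape square, and the other vertices are wires.
\item The children of a blank or final vertex are blank. The children of any other vertex are not blank, and have the roles prescribed above.
\item Along an arc between nonblank vertices, the east color of the first is the west color of the second, and the final bits agree.
\item For nonblank cells, the bottom of $\kappa(k+1,i)$ is the top of $\kappa(k,i)$, the bottom of $\kappa(k+1,k+1)$ is an empty square, and the east side of a last cell is neutral.
\item A cell whose bottom contains the head in a nonhalting state is not final.
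\end{enumerate}
Let the color of $t$ consist of $\max(t)$, the parity of $|t|$, its mark, and the marks of its children. Each rule concerns one vertex and its children, so it is a restriction on colors. The initial colors and $\rho$ ensure that $\max(t)$ and the parity are correct and that a child has the mark announced by its parent. A color is blank if its own mark is blank.

If the machine has halted after $k-1$ steps, mark $\Omega_{\le k}$ according to the computation, make $\Omega_k$ final, and leave the rest blank. Conversely, suppose that a valid coloring of a ball has its first blank vertex in $\Omega_{k+1}$. By induction, the cells of $\Omega_1,\dots,\Omega_k$ carry the first $k$ rows of the computation. Some vertex of $\Omega_k$ is final, hence all are, and the machine has halted by rule~(5). \qed

\subsection{Proof of Proposition~\ref{stopping}}

For $t\in\Omega$ and $j\in\ZZ_n$, the \emph{$j$-th hair} of $t$ is the past of the new event in $tx_j$. It is a prime trace $vx_j$, and $t=v\,u_j(t)$, where the \emph{offset} $u_j(t)$ consists of the events of $t$ which are not below the new event. These events have the letters $x_{j-1}$ and $x_{j+1}$, which are dependent. Thus the offset is an upward closed chain of $t$. Since $t$ is reduced, the two letters alternate along it.

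\begin{lemma}\label{offsets}
For every $t\in\Omega$, at most one offset $u_j(t)$ has more than two events.
\end{lemma}

\begin{proof}
Suppose that $U=u_j(t)$ and $U'=u_{j'}(t)$ both have at least three events, where $j\ne j'$. The sets $\{j\pm1\}$ and $\{j'\pm1\}$ share at most one element. Since $U\cap U'$ is a suffix of both alternating words, it has at most one event. Hence $U\setminus U'$ contains both letters $x_{j\pm1}$, and $U'\setminus U$ contains both letters $x_{j'\pm1}$.

As $U$ and $U'$ are upward closed, every event of $U\setminus U'$ is incomparable with every event of $U'\setminus U$. So the two letters $x_{j'\pm1}$ are independent of both $x_{j-1}$ and $x_{j+1}$. For $n\ge5$, only $x_j$ has this property.
\end{proof}

Take the coloring system of Proposition~\ref{coloring}. The label of a prime trace $vx_j$ consists of a bit saying whether it is stopping, and of one color for each of the five alternating words $u$ of length at most two in $x_{j-1},x_{j+1}$. We say that it \emph{assigns} this color to $vu$. Let $\varphi$ express the following two conditions on a finite labeled trace.
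\begin{itemize}
\item[(H1)] If the trace is $tx_jx_{j+1}$ with $t\in\Omega$, and $u_j(t)$ and $u_{j+1}(t)$ have at most two events each, then its two maximal events assign the same color to $t$.
\item[(H2)] If the trace is a prime $vx_j$ with $v\in\Omega$, then the colors assigned by its greatest event to reduced traces $vu$ and $vux_i$ satisfy $\rho$. The color assigned to $v$ is initial if $v$ is empty, and is blank if the label is stopping.
\end{itemize}

Suppose that the machine halts, and let $\gamma$ be a valid coloring which is blank outside a finite set. Let $f(vx_j)$ assign $\gamma(vu)$ to each reduced $vu$, and let it be stopping exactly when $v$ is not reduced or $\gamma(v)$ is blank. Then (H1) and (H2) hold. Only finitely many primes have a nonstopping label. Distinct events of a trace have distinct pasts, and at most two events are maximal. Hence the open traces have bounded size, and $f$ is successful.

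Conversely, let $f$ be successful. Since $\Omega$ is infinite, some prime $v_0x_{j_0}$ with $v_0\in\Omega$ has a stopping label. Choose one with $k=|v_0|$ minimal. No event of a trace $t\in\Omega_{\le k}$ has a stopping label, so the traces $tx_jx_{j+1}$ and their prefixes are open.

By Lemma~\ref{offsets}, the set $J(t)=\{j:|u_j(t)|\le2\}$ omits at most one element of $\ZZ_n$, so it is connected in this cycle. By (H1), the hairs of $t$ with index in $J(t)$ all assign the same color $\gamma(t)$ to $t$. If $tx_i\in\Omega_{\le k}$, then $J(tx_i)$ contains some $j\in\{i-1,i+1\}$. The traces $t$ and $tx_i$ have the same $j$-th hair, and $u_j(tx_i)=u_j(t)x_i$. Thus (H2) shows that $\gamma$ is a valid coloring of $\Omega_{\le k}$, and also that $\gamma(v_0)$ is blank. Hence the machine halts. \qed

\subsection{Proof of Theorem~\ref{undecidable}}

A \emph{route} is a sequence of domains in which consecutive domains intersect. We first find $n\ge5$ and routes indexed by $\ZZ_n$ whose unions $B_j$ satisfy $B_i\cap B_j=\varnothing$ exactly when $i-j=\pm1$. For an antihole, take each of its domains as a route. For a hole $H_1,\dots,H_m$, take the five routes $(H_1)$, $(H_2)$, $(H_3)$, $(H_4)$, and $(H_5,\dots,H_m)$. Their unions intersect along a $5$-cycle, whose complement is again a $5$-cycle, so they can be indexed as required. Processes outside $B=\bigcup_jB_j$ will have a single state, which is final.

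Take a game as in Proposition~\ref{stopping}. Theorem~\ref{zielonka} gives an asynchronous automaton for $\varphi$, the \emph{monitor}, in which the letters $(x_j,\lambda)$ have domain $B_j$. In our plant each process of $B$ stores its monitor state. There are two kinds of actions.

\smallskip\noindent\emph{Calls.} Let $X_1,\dots,X_r$ be the $j$-th route and fix $p_j\in X_r$. A \emph{call} of $x_j$ is a sequence of actions with the domains
\[X_1,\dots,X_r,\{p_j\},X_r,\dots,X_1.\]
The middle action is controllable and is the \emph{choice} of a label $\lambda$. The others are uncontrollable. Between its first and its last action in the call, a process is \emph{busy} and accepts only its next action in this call. The first half of the call carries the monitor states of $B_j$ to $p_j$. The second half distributes their new values after the letter $(x_j,\lambda)$. If $\lambda$ is stopping, then the processes of $B_j$ enter no further call.

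\smallskip\noindent\emph{Checks.} Every process has a table of monitor states of processes, initially empty. For each domain $X$ on a route there is an uncontrollable \emph{check}. It gives to all processes of $X$ the union of their tables, together with their own monitor states. It is enabled when no process of $X$ is busy and some table would grow. A process with a nonempty table enters no further call.

\smallskip
All states are final, except those in which a process waits to make its choice, and those in which its table covers $B$ and is rejected by the monitor.

In a play, calls of independent letters use disjoint sets of processes. Calls of dependent letters share a process, which is busy at the time of each choice. Consequently the choices, with their causal order, form a labeled trace over the letters $x_j$ in which the stopping events are maximal. Conversely, such a finite labeled trace $s$ defines a play $h(s)$, obtained by replacing each event with a complete call. The map $h$ preserves prefixes. In any play, the number of checks and the number of calls which have not reached their choice are bounded. If a table covers $B$, then all calls are complete and the table is the state of the monitor after the trace of choices.

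Let $f$ be successful. When $p_j$ has to choose, let it allow only $f(vx_j)$, where $v$ is the trace of the choices in its view, without labels. The choices of a finite play then form $f[t]$ for an open trace $t$. Thus plays have bounded size and no table is rejected. In a maximal play no process waits to choose. So this controller enforces termination.

Conversely, let $\sigma$ enforce termination. We define $f(vx_j)$ by induction on $|v|$. If $f[v]$ has a stopping label, take any stopping label. Otherwise, $h(f[v])$ followed by the first half of a call of $x_j$ is a $\sigma$-play. There $p_j$ allows some label, since otherwise it would stay forever in a nonfinal state. Let $f(vx_j)$ be such a label. Since $h$ preserves prefixes, $h(f[t])$ is a $\sigma$-play for every open trace $t$, which justifies the induction.

By K\"onig's lemma, $\sigma$-plays have bounded size, and hence so do the open traces. If $f[t]\not\models\varphi$ for an open trace $t$, continue $h(f[t])$ by checks. The domains on the routes connect $B$, so this produces a rejected table, a contradiction. Therefore $f$ is successful, and the theorem follows from Proposition~\ref{stopping}. \qed

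\section{Rewiring of Labeling Games}

\subsection{The Results}

Write $D\preceq D'$ if every labeling game over $D$ can be effectively transformed into a game over $D'$, so that one has a winning strategy exactly when the other does.

\begin{theorem}\label{rewiring}
Let $a$ be a vertex of $D$. Let $S=N(a)$ be partitioned into $k\ge1$ pairwise complete sets $S_1,\dots,S_k$, possibly empty. For each $j$, let $E_j\subseteq V(D)\setminus(S_j\cup\{a\})$ be complete to $S_j$. Let $D'$ be obtained by replacing $a$ with pairwise nonadjacent vertices $a_1,\dots,a_k$ such that $N(a_j)=S_j\cup E_j$. Then $D\preceq D'$.
\end{theorem}

\begin{corollary}\label{deletion}
Let $D$ have at least two vertices. If $|N(a)|\le1$, or if $N(a)=N(b)$ for some $b\ne a$, then $D\preceq D-a$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{rewiring} with $k=1$. Take $E_1=N[b]$ for some $b\neq a$ if $N(a)$ is empty, $E_1=N(b)\setminus\{a\}$ if $N(a)=\{b\}$, and $E_1=\{b\}$ if $N(a)=N(b)$. Then $N[a_1]=N[b]$, so the letters of type $a_1$ can be given the type $b$.
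\end{proof}

\subsection{Proof of Theorem~\ref{rewiring}}

Let $(A,\Lambda,\varphi)$ be a game over $D$. We may assume that the set $A_a$ of letters of type $a$ is nonempty. We first replace the decisions taken at $a$-events by announcements of their possible outcomes. We then move the announcements to events of the types $a_j$, without changing what any other event knows.

\subsubsection*{Blocks and plans}
A \emph{block} of a trace is a maximal chain of $a$-events, each covering the previous one. A chain of coverings can enter or leave a block only through an $S$-event, and an $S$-event is below the whole block or above the whole block. Thus every event outside a block has the same order relation with all events of the block.

Take $q$ and $\varphi^c$ from Theorem~\ref{composition}. Let $\Theta$ be the set of $q$-types of nonempty finite or infinite words over $A_a\times\Lambda$. A subset of $\Theta$ is \emph{realizable} if there is a strategy $r$ over $A_a$ such that the subset contains the $q$-type of $r[u]$ for every nonempty finite or infinite word $u$. By Theorem~\ref{church}, we can compute the realizable sets.

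A \emph{contracted trace} is a trace over the alphabet in which $\Theta$ replaces $A_a$, such that every block is a single event and every block whose letter is the type of an infinite word is maximal. Its other events are called \emph{ordinary}. A trace over $A\times\Lambda$ satisfies $\varphi$ exactly when the result of contracting its blocks satisfies $\varphi^c$.

A \emph{plan} consists of two maps $g$ and $Z$. The map $g$ assigns a label to every prime contracted trace whose greatest event is ordinary. The map $Z$ assigns a realizable set to every finite contracted trace whose maximal events are all $S$-events, including the empty trace. A contracted trace is \emph{legal} if each block with strict past $w$ has its letter in $Z(w)$. The plan \emph{wins} if $g[t]\models\varphi^c$ for every legal $t$.

\begin{claim}\label{plans}
There is a winning strategy if and only if there is a winning plan.
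\end{claim}

\begin{proof}
Let $f$ be a winning strategy. By induction on size, we define the plan together with an expansion $\widehat t$ of each legal trace $t$. Once $\widehat w$ is known, let $Z(w)$ be the set of $q$-types of the outcomes of the strategy $u\mapsto f(\widehat wu)$ over $A_a$. For each $\theta\in Z(w)$, choose a word producing $\theta$. In an expansion, every block with strict past $w$ and letter $\theta$ is replaced by this word. Put $g(p)=f(\widehat p)$, and define the plan arbitrarily on illegal traces. For every legal $t$, the contraction of $f[\widehat t\,]$ is $g[t]$. Thus the plan wins.

Conversely, take a winning plan, and fix a strategy realizing each realizable set. Define $f$ by induction on size. To label an event $e$ not of type $a$, contract the blocks of $\past e$, which are already labeled, and apply $g$. To label a block, contract the strict past of its first event to a trace $w$, and follow the fixed strategy for $Z(w)$. Every $f[t]$ then contracts to a legal trace labeled by $g$, so $f$ wins.
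\end{proof}

\subsubsection*{The encoding}
Let $t$ be a contracted trace. For an event $e$, let $\pi_j(e)$ be the smallest prefix containing all $S_j$-events below $e$. The maximal events of the strict past of a block $b$ are pairwise incomparable $S$-events, so their types lie in a single set $S_j$. Call this $j$ the \emph{index} of $b$, taking $j=1$ if the strict past is empty. The strict past of $b$ is then $\pi_j(b)$.

A \emph{$j$-witness} of a prefix $w$ is an event $e$ with $\pi_j(e)=w$ which is either an $E_j$-event or a block of index $j$. It is comparable with all $S_j$-events. The prefixes having a $j$-witness therefore form a chain.

The new alphabet has one letter $\alpha_j$ of each type $a_j$. It keeps the ordinary letters, except that a letter with type in $S$ also carries a \emph{record} in $\Theta\cup\{\bot\}$. The \emph{encoding} $t'$ of $t$ is the trace over $D'$ defined by the word obtained as follows from a linearization of $t$.
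\begin{enumerate}
\item For each $j$ and each $w$ having a $j$-witness, insert an event $\alpha_{j,w}$ with letter $\alpha_j$ just before the first such witness.
\item Give each $S$-event as record the letter of the block it covers, or $\bot$ if it covers no block.
\item Delete the blocks.
\end{enumerate}
Put $T_j=S_j\cup E_j$.

\begin{claim}\label{order}
The $T_j$-events preceding $\alpha_{j,w}$ in this word are those of $w$, and all other $T_j$-events are above the whole of $w$ in $t$. The traces $t$ and $t'$ induce the same order on ordinary events. The ordinary events below $\alpha_{j,w}$ in $t'$ are those of $w$.
\end{claim}

\begin{proof}
Let $e$ be the first $j$-witness of $w$. The events of $w$ precede $e$, and the $S_j$-events preceding $e$ belong to $w$. If an $E_j$-event $y$ precedes $e$, then $\pi_j(y)\subsetneq w$. So $y$ is below some $S_j$-event of $w$, and $y\in w$. An $E_j$-event following $\alpha_{j,w}$ is above all $S_j$-events of $w$, and an $S_j$-event following it is above $e$. This proves the first assertion.

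Since the vertices $a_j$ are pairwise nonadjacent, a chain of coverings of $t'$ passes through inserted events in runs with a fixed index $j$. A run starting at $\alpha_{j,w}$ is entered from a $T_j$-event of $w$ and left to a $T_j$-event outside $w$. These two events are already ordered in $t$. So no new relation between ordinary events is created.

No relation is lost either. Suppose that $y$ covers a block $b$ of index $j$ and that $b$ covers $x$. Then $x$ is an $S_j$-event and $y$ is an $S$-event. If $y$ is an $S_j$-event, then $x<\alpha_{j,\pi_j(b)}<y$ in $t'$. Otherwise the letters of $x$ and $y$ are dependent. The last assertion follows from the first two.
\end{proof}

In particular, $t'$ does not depend on the chosen linearization.

\begin{claim}\label{views}
The past of an ordinary event in $t$ and its past in $t'$ determine each other, independently of $t$. Likewise, the pair $(j,w)$ and the past of $\alpha_{j,w}$ determine each other.
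\end{claim}

\begin{proof}
Let $p$ be a finite prefix of $t$ whose maximal events are ordinary. Let $p^*$ be the smallest prefix of $t'$ containing the ordinary events of $p$. The past in $t'$ of an ordinary event $e$ is $(\past e)^*$. The strict past of $\alpha_{j,w}$ is $w^*$, since every $\alpha_{j,v}$ with $v\subsetneq w$ is below an $S_j$-event of $w$. So it suffices to show that $p$ and $p^*$ determine each other.

By Claim~\ref{order}, an inserted event $\alpha_{j,w}$ belongs to $p^*$ exactly when $p$ contains a $T_j$-event $y\notin w$. In that case $p$ contains a $j$-witness of $w$. Indeed, either $y$ is such a witness, or there is an $S_j$-event $s\le y$ outside $w$, and then all $j$-witnesses of $w$ are below $s$. Hence $p$ determines the inserted events of $p^*$. It also determines the records and, by Claim~\ref{order}, the order.

Conversely, $p^*$ contains the ordinary events of $p$ with their order. Each block of $p$ is covered by an $S$-event $s$ of $p$. Its letter is the record of $s$, and the $S$-events below it are those strictly below $s$. This determines $p$.
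\end{proof}

\subsubsection*{The new game}
A new label is a pair consisting of an element of $\Lambda$ and a realizable set. We use the first component at ordinary events and the second one at inserted events. Let $\varphi'$ say the following about a labeled trace:
\begin{quote}
For every contracted trace $t$ of which it is the encoding, if each block $b$ of $t$, of index $j$ say, has its letter in the set labeling $\alpha_{j,\pi_j(b)}$, then $t$ with the given labels of ordinary events satisfies $\varphi^c$.
\end{quote}
This is an MSO sentence. To see it, represent a block $b$ of index $j$ by the event $\alpha_{j,\pi_j(b)}$. Distinct blocks have distinct representatives, so $t$ is specified by a partial map from the inserted events to $\Theta$. A block is above the $S$-events below its representative and below all other $S$-events. Hence the order of $t$ is MSO-definable, and so are the witnesses, the records, and the property that the given trace is the encoding of $t$.

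By Claim~\ref{views}, a strategy for the new game defines a plan. The value $g(\past e)$ is read at $e$, and the value $Z(w)$ is read at $\alpha_{j,w}$, where $j$ is the index of a block with strict past $w$. By the same claim, distinct arguments of the plan are read at distinct prime traces, so every plan arises in this way. By the definition of $\varphi'$, the strategy wins exactly when its plan wins. The theorem now follows from Claim~\ref{plans}. \qed

\section{Hairings of Weakly Chordal Graphs}

\subsection{The Results}

\begin{theorem}\label{decidable}
If $D$ is weakly chordal, then the existence of a winning strategy is decidable for labeling games over $D$.
\end{theorem}

Theorem~\ref{rewiring} may increase the number of vertices, so we have to keep track of the vertices which it creates. Let $G$ be a graph with vertex set $W$, and let $\cY$ be a family of co-connected subsets of $W$, each with at least two vertices. The \emph{hairing} $G_\cY$ is obtained from $G$ by adding pairwise nonadjacent vertices $z_Y$, $Y\in\cY$, with $N(z_Y)=Y$. We call these vertices \emph{hairs}. A vertex $a\in W$ is \emph{removable} if:
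\begin{itemize}
\item[(R1)] the members of $\cY$ containing $a$ form a chain under inclusion;
\item[(R2)] for every such member $Y$, the set $N_G(a)\setminus Y$ is complete to $Y$.
\end{itemize}

\begin{proposition}\label{exists}
If $G_\cY$ is weakly chordal and $W\ne\varnothing$, then there is a removable vertex.
\end{proposition}

\begin{proposition}\label{remove}
Let $G_\cY$ be weakly chordal, let $|W|\ge2$, and let $a$ be removable. Then one can compute a family $\cY'$ such that $(G-a)_{\cY'}$ is weakly chordal and $G_\cY\preceq(G-a)_{\cY'}$.
\end{proposition}

Starting from $G=D$ and $\cY=\varnothing$, these two propositions reduce $W$ to a single vertex. The family of hairs is then empty, so Theorem~\ref{decidable} follows from Theorem~\ref{church}.

\subsection{Proof of Proposition~\ref{exists}}

We prove the following stronger assertion by induction on $|C|$, for all weakly chordal hairings at once. Unsubscripted neighborhoods are taken in $G_\cY$.
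\begin{quote}
Let $X$ be an empty or connected set with $N(X)\subseteq W$, and let $C$ be a component of $G_\cY-N[X]$ meeting $W$. Then $C$ contains a removable vertex.
\end{quote}
The proposition is the case $X=\varnothing$.

Put $R=C\cap W$, $S=N(C)$, and $U=R\cup S$. Since $S\subseteq N(X)\subseteq W$, every hair with a neighbor in $R$ belongs to $C$. Hence each member of $\cY$ meeting $R$ is contained in $U$, and so is $N_G(r)$ for each $r\in R$. If $C$ contains no hair, then every vertex of $R$ is removable. Assume that it contains a hair.

Two vertices of $W$ are \emph{linked} if they are adjacent or belong to a common member of $\cY$. For $u\in W$, let $X_u$ consist of $u$ and the hairs adjacent to it. Then $X_u$ is connected, and $N(X_u)$ is the set of vertices linked to $u$.

Suppose that some $s\in S$ and $r\in R$ are not linked. Replace $X$ by the connected set $X\cup X_s$. The new component of $r$ is contained in $C$ and omits the neighbors of $s$, so the induction hypothesis applies. Suppose next that there is no such pair, but that distinct $r,r'\in R$ are not linked. Replace $X$ by $X_{r'}$. Since $S\subseteq N(X_{r'})$, the new component of $r$ is contained in $C\setminus\{r'\}$, and the induction hypothesis applies again. We may thus assume that each vertex of $R$ is linked to all other vertices of $U$.

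\begin{claim}\label{helly}
For every co-connected set $T\subseteq U$ with $|T|\ge2$, some vertex of $X$ or some hair in $C$ is complete to $T$.
\end{claim}

\begin{proof}
Let $T$ be a minimal counterexample. By Lemma~\ref{hayward}, it meets $R$. If $|T|=2$, then its vertices are linked and nonadjacent, so they have a common hair in $C$. Thus $|T|\ge3$.

For each $p\in T$ such that $T\setminus\{p\}$ is co-connected, minimality gives a vertex $d_p$, in $X$ or a hair in $C$, which is complete to $T\setminus\{p\}$. It is not adjacent to $p$, so the vertices $d_p$ are distinct. If $d_p\in X$, then $T\cap R=\{p\}$, and this happens for at most one $p$. Hence the vertices $d_p$ are pairwise nonadjacent.

If $T$ induces no edge, then any three of its vertices $p,q,r$ give the hole $p,d_q,r,d_p,q,d_r$. Otherwise, choose $p,q\in T$ at maximum distance $\ell\ge2$ in the complement of the graph induced by $T$. Neither is a cut vertex of this complement, so $d_p$ and $d_q$ exist. A shortest path from $p$ to $q$ in the complement, followed by $d_q$ and $d_p$, gives an antihole with $\ell+3\ge5$ vertices. Both cases are impossible.
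\end{proof}

The neighborhood of a hair in $C$ meets $R$ and is contained in a co-component $Y$ of $U$. No vertex of $X$ has a neighbor in $R$, so by Claim~\ref{helly} some hair in $C$ is complete to $Y$. Its neighborhood is a co-connected subset of $U$, and hence equals $Y$. Thus $Y\in\cY$ and $z_Y\in C$.

Delete $z_Y$ and apply the induction hypothesis to $X$ and a component of $C\setminus\{z_Y\}$ meeting $W$. We obtain a vertex $a\in R$ which is removable for $\cY\setminus\{Y\}$. If $a\notin Y$, then it is removable for $\cY$. If $a\in Y$, then every member of $\cY$ containing $a$ is a co-connected subset of $U$, and so is contained in $Y$. Moreover, $N_G(a)\setminus Y\subseteq U\setminus Y$ is complete to $Y$. Again $a$ is removable for $\cY$. \qed

\subsection{Proof of Proposition~\ref{remove}}

Let $Y_1\supset\dots\supset Y_m$, $m\ge0$, be the members of $\cY$ containing $a$, and let $z_1,\dots,z_m$ be their hairs. Put $K=N_G(a)$ and
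\[Q_i=(Y_i\cup K)\setminus\{a\}\quad(1\le i\le m),\qquad Q_{m+1}=K.\]
Then $Q_1\supseteq\dots\supseteq Q_{m+1}$. Let $\cY'$ consist of the members of $\cY$ not containing $a$, and of all co-components of the sets $Q_i$ having at least two vertices.

\begin{claim}
$G_\cY\preceq(G-a)_{\cY'}$.
\end{claim}

\begin{proof}
For $i=1,\dots,m$ in this order, apply Theorem~\ref{rewiring} to $z_i$ with $k=1$, $S_1=Y_i$, and
\[E_1=(K\setminus Y_i)\cup\{z_1,\dots,z_{i-1}\}.\]
This set is complete to $Y_i$ by (R1) and (R2). Put $z_{m+1}=a$. The vertices $z_1,\dots,z_{m+1}$ now form a clique, and the set of neighbors of $z_i$ outside this clique is $Q_i$.

Next treat $i=m+1,m,\dots,1$ in this order. At its turn, $z_i$ has the neighborhood $Q_i\cup\{z_1,\dots,z_{i-1}\}$. The co-components of this set are those of $Q_i$ and the singletons $\{z_1\},\dots,\{z_{i-1}\}$. By Theorem~\ref{rewiring} with all $E_j$ empty, replace $z_i$ by one vertex for each co-component. By Corollary~\ref{deletion}, delete those of the new vertices which have a single neighbor or duplicate an existing hair. If $z_i$ is isolated, simply delete it. The resulting graph is $(G-a)_{\cY'}$.
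\end{proof}

\begin{claim}
The graph $(G-a)_{\cY'}$ is weakly chordal.
\end{claim}

\begin{proof}
Suppose that it has a hole or an antihole $H$. Then $H$ contains a hair which is not in $G_\cY$. Choose such a hair $z_Y$, with $Y$ a co-component of $Q_i$ and $i$ minimal. The set $Q_i\setminus Y$ is complete to $Y$, so Lemma~\ref{holes} gives $H\cap Q_i=N_H(z_Y)$. Denote this co-connected set by $T$.

If $z_{Y'}$ were a second new hair in $H$, then $Y'\subseteq Q_i$ and so $N_H(z_{Y'})\subseteq T$. Then $z_Y$ would be complete to $N_H(z_{Y'})$, contrary to Lemma~\ref{holes}. Thus $H-z_Y$ is an induced subgraph of $G_\cY$ avoiding $a,z_1,\dots,z_m$.

If $T\subseteq K$, then the neighbors of $a$ in $H-z_Y$ are exactly the vertices of $T$. Otherwise $i\le m$. By (R2), the set $Q_i$ is the union of $Y_i\setminus\{a\}$ and $K\setminus Y_i$, which are complete to each other. Hence $T\subseteq Y_i$, and the neighbors of $z_i$ in $H-z_Y$ are exactly the vertices of $T$. Replacing $z_Y$ by $a$ in the first case and by $z_i$ in the second gives a hole or an antihole of $G_\cY$, a contradiction.
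\end{proof}

This proves Proposition~\ref{remove} and completes the proof of Theorem~\ref{main}.

\section{Conclusion}

Holes and antiholes of the dependence graph are the only obstructions to the decidability of control with causal memory. Either one allows a plant to move in a hyperbolic domain and to compare the decisions taken at neighboring hairs. In their absence, all decisions can be announced in advance, until a sequential game remains.

Two questions are left open. The first concerns complexity. Our algorithm is nonelementary, which cannot be avoided when the architecture is part of the input~\cite{GGMW}, but it gives no sharp bound for a fixed architecture and the termination objective. The second concerns finer restrictions. Architectures that are not weakly chordal still support decidable classes of plants, such as those of~\cite{MTY}. It would be interesting to extend Theorem~\ref{main} to a criterion stated in terms of the unfolding of the plant.

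\end{document}
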